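\documentclass{amsart}

\usepackage{a4wide}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}

\newcommand{\NW}{\mathrm{NW}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\sq}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\textsf{Z}}

\title[\textsf{Z}-convex polyominoes]{A direct count of \textsf{Z}-convex polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex polyomino is \Z-convex when any two of its cells are joined by
a monotone path with no more than two turns. Duchi, Rinaldi and
Schaeffer obtained the generating function of these polyominoes by width
and height from a system of functional equations. We give a short direct
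proof of their formula. A failure of \Z-convexity is witnessed by six
grid lines, and cutting the boundary along the first such witness splits
it into two independent halves. One half is a triple of words and the
other is a plane forest. The remaining algebra takes a few lines by hand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convex polyominoes}
A \emph{polyomino} is a finite, nonempty, edge-connected set of cells of
the square lattice, taken up to translation. It is \emph{convex} if each
of its rows and columns is an interval. Its \emph{width} and
\emph{height} are its numbers of columns and rows, and for a convex
polyomino their sum is the semi-perimeter.

Convex polyominoes were counted by semi-perimeter by Delest and
Viennot~\cite{DV}, and by width (variable $x$) and height (variable $y$)
by Lin and Chang~\cite{LC}. The answer is rational in $x$, $y$ and the
series $d$ without constant term that satisfies $d=(x+d)(y+d)$.
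Throughout the paper we write
\[
s=1-x-y,\qquad q=xy,\qquad \Delta=s^2-4q,
\]
so that $d^2=sd-q$ and $d=\frac12(s-\sqrt\Delta)$.

\subsection{Monotone paths and $k$-convexity}
A path of adjacent cells is \emph{monotone} if it never uses two opposite
directions. Following Castiglione and Restivo~\cite{CR}, a convex
polyomino is \emph{$k$-convex} if any two of its cells are joined inside
it by a monotone path with at most $k$ turns. For $k=1$ the generating
function is rational~\cite{CFRR}. Boussicault, Rinaldi and
Socci~\cite{BRS} counted directed $k$-convex polyominoes for all $k$,
encoding a directed convex polyomino by two forests and a path. Without
directedness, a formula by semi-perimeter for all $k\ge2$ was conjectured
by Conway and Guttmann~\cite{CG} and recently proved by
Prellberg~\cite{Pr}.

\subsection{\Z-convex polyominoes}
The $2$-convex polyominoes are called \emph{\Z-convex}. Our purpose is to
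give a simple proof of the following theorem.

\begin{theorem}[Duchi, Rinaldi and Schaeffer \cite{DRS}]\label{thm}
The generating function of \Z-convex polyominoes by width and height is
\[
P(x,y)=\frac{2q^2s^2\,d}{\Delta^2(s^2-q)}
+\frac{qs^2(s-q)-q^2(s-3q)}{\Delta\,(s^2-q)}.
\]
In particular, with $d(t)=\frac12(1-2t-\sqrt{1-4t})$, their generating
function by semi-perimeter is
\begin{align*}
P(t)&=\frac{2t^4(1-2t)^2d(t)}{(1-4t)^2(1-3t)(1-t)}
+\frac{t^2(1-6t+10t^2-2t^3-t^4)}{(1-4t)(1-3t)(1-t)}\\
&=t^2+2t^3+7t^4+28t^5+116t^6+484t^7+\cdots.
\end{align*}
\end{theorem}

The original proof distinguishes seventeen ways of inflating a polyomino
and applies the kernel method twice, with large intermediate expressions.
Its authors asked for a more combinatorial derivation. Prellberg's proof
covers every $k\ge 2$, for the semi-perimeter only. It starts from the
series of~\cite{DV} and the degree criteria of~\cite{BRS}, splits a
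polyomino into a directed core and a tail of nested columns, and combines
a first-passage calculation with a telescoping sum. Beaton and
Rinaldi~\cite{BR} have refined the count of \Z-convex polyominoes by
means of a generating tree.

The proof below keeps both variables and quotes no enumerative result.
The only equations it solves are those of plane trees. Several of its
ingredients have appeared before. The division into centered, ascending
and descending polyominoes, and the splitting of centered ones into two
stacks, come from~\cite{DRS}. (The word ``ascending'' has another meaning
in \cite{BR,Pr}.) That \Z-convexity can fail in only one diagonal
direction is due to Brocchi, Castiglione and Massazza~\cite{BCM}. Closed
paths that may intersect themselves, and their coding by words, are
familiar tools for convex polyominoes~\cite{BMG,BCFRS}. Our forests are a
variant of those of~\cite{BRS}, which are also used, together with a
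first failure, in~\cite{Pr}. The step that appears to be new is the cut
along six lines, after which the two sides are independent.

Section~\ref{sec:class} reduces the theorem to the computation of three
series. Section~\ref{sec:dec} decomposes the corresponding objects, and
Section~\ref{sec:res} adds up the results.

\section{Classification and general strategy}\label{sec:class}

\subsection{Corner diagrams and contours}
Let $Q$ be a convex polyomino of width $m+1$ and height $n+1$. We
identify cells with their centres, so that $Q$ is a set of lattice points
of the \emph{board} $[0,m]\times[0,n]$. The board has vertical
\emph{strips} $1,\dots,m$ and horizontal strips $1,\dots,n$, where strip
$i$ lies between the coordinates $i-1$ and $i$. We write $\sq ij$ for the
unit square common to the vertical strip $i$ and the horizontal strip~$j$.

Let $\NW$ be the set of squares $\sq ij$ such that $Q$ has no point with
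abscissa at most $i-1$ and ordinate at least $j$. Define $\NE$, $\SE$ and
$\SW$ symmetrically. These sets are Ferrers diagrams placed in the
corners of the board (Figure~\ref{fig}). They are the four pieces that
one removes from the bounding rectangle to obtain $Q$, each pushed
inwards by half a cell in both directions. Removing four such pieces
leaves a convex polyomino with the same bounding rectangle exactly when a
cell remains on each side and opposite pieces do not touch. After the
push, the first condition says that adjacent diagrams share no square,
and the second says the same of opposite diagrams.

\begin{property}
Convex polyominoes of width $m+1$ and height $n+1$ are in bijection with
quadruples of pairwise disjoint corner diagrams of the board.
\end{property}

The \emph{contour} of $Q$ is the closed lattice path that runs clockwise
along the sides of the board, with a detour around each diagram. It
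crosses each strip once in each direction. It consists of four monotone
arcs, going successively north-east, south-east, south-west and
north-west. We call any closed lattice path of this form a \emph{loop}. A
loop cuts off four corner diagrams from its bounding rectangle, and
adjacent ones are disjoint. So it is a contour if and only if
$\NW\cap\SE=\NE\cap\SW=\emptyset$.

\subsection{Centered and non-centered polyominoes}
A polyomino or loop is \emph{ascending} if some horizontal strip meets
both $\NW$ and $\SE$, \emph{descending} if some horizontal strip meets
both $\SW$ and $\NE$, and \emph{centered} otherwise. For a polyomino this
means, respectively, that the leftmost column lies entirely below the
rightmost one, that it lies entirely above it, or that some row joins the
two. The three classes are therefore disjoint, and a reflection exchanges
the first two.

An \emph{obstruction} is a sequence $\ell=(\ell_1,\dots,\ell_6)$ of
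strips, vertical in odd positions and horizontal in even positions, that
satisfies the following six conditions:
\begin{equation}\label{eq:obs}
\begin{aligned}
&1.\ \sq{\ell_1}{\ell_2}\in\NW,\qquad
&&2.\ \sq{\ell_3}{\ell_2}\in\SE,\qquad
&&3.\ \sq{\ell_3}{\ell_4}\notin\NE,\\
&4.\ \sq{\ell_5}{\ell_4}\in\NW,
&&5.\ \sq{\ell_5}{\ell_6}\in\SE,
&&6.\ \sq{\ell_1}{\ell_6}\notin\SW.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:obs}
Centered polyominoes are \Z-convex. An ascending polyomino is \Z-convex
if and only if it has no obstruction.
\end{lemma}

\begin{proof}
If the rows of two points $p=(i,j)$ and $p'=(i',j')$ of $Q$ share an
abscissa, then they share one between $i$ and $i'$, since rows are
intervals. This happens exactly when a monotone
horizontal--vertical--horizontal path joins $p$ to $p'$. The same holds
for columns. So $Q$ fails to be \Z-convex if and only if it contains a
\emph{separated} pair, whose rows share no abscissa and whose columns
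share no ordinate.

Let $p,p'$ be separated, with $i<i'$ and $j<j'$. Some horizontal strip
$\ell_2$ has the column of $p$ below it and the column of $p'$ above it.
Some vertical strip $\ell_5$ has the row of $p$ on its left and the row
of $p'$ on its right. Put $\ell_1=i+1$, $\ell_6=j+1$, $\ell_3=i'$ and
$\ell_4=j'$. The part of $Q$ above the strip $\ell_2$ is connected,
contains $p'$ and avoids the abscissa $i$, which gives condition~1. The
parts below $\ell_2$, left of $\ell_5$ and right of $\ell_5$ give
conditions 2, 4 and~5 in the same way. The points $p'$ and $p$ witness
conditions 3 and~6.

Conversely, given an obstruction, conditions 6 and 3 provide a point $p$
left of $\ell_1$ and below $\ell_6$, and a point $p'$ right of $\ell_3$
and above $\ell_4$. By conditions 1 and 2 their columns lie on opposite
sides of $\ell_2$. By conditions 4 and 5 their rows lie on opposite sides
of $\ell_5$. So they are separated.

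Finally, conditions 1 and 2 force $Q$ to be ascending. By reflection, a
separated pair with $i<i'$ and $j>j'$ forces $Q$ to be descending.
\end{proof}

\subsection{The strategy}
In an ascending loop, let $W=(0,h)$ be the highest point on the west side
of the board, and let $N=(c,n)$ be the leftmost point on the north side.
The bounding rectangle of $\NW$ is then $[0,c]\times[h,n]$. The loop is
\emph{regular} if this rectangle contains no square of $\SE$, that is, if
$\sq c{h+1}\notin\SE$.

\begin{property}\label{pr:reg}
Every regular loop is the contour of an ascending polyomino. An ascending
polyomino whose contour is not regular is not \Z-convex.
\end{property}

\begin{proof}
In a regular loop $\NW$ misses $\SE$. Moreover, a horizontal strip that
meets both of them has $\NE$ above it and $\SW$ below it, so $\NE$ misses
$\SW$. If instead $\sq c{h+1}\in\SE$, then $(1,h+1,c,n,c,h+1)$ is an
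obstruction.
\end{proof}

The ascending \Z-convex polyominoes are thus the regular loops with no
obstruction. We shall count all regular loops, and subtract those that
have one.

\subsection{Generating functions}
We code an arc of a loop by a word, with a letter $X$ for each horizontal
step and a letter $Y$ for each vertical step. Each arc we code will
reverse its direction at most once, along one axis, so that it can be
recovered from its word and its endpoints. We write $|w|_X$ and $|w|_Y$
for the numbers of letters of each kind in $w$.

A letter $X$ has weight $a$ and a letter $Y$ has weight $b$, where
$a^2=x$ and $b^2=y$. A contour then has weight $x^my^n$, which is the
weight of its polyomino divided by $q$. Let $C$, $R$ and $R^*$ be the
generating functions of centered contours, of regular loops, and of
regular loops that have an obstruction. By Lemma~\ref{lem:obs} and
Property~\ref{pr:reg},
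\begin{equation}\label{eq:P}
P(x,y)=q\,(C+2R-2R^*).
\end{equation}

\section{Decompositions}\label{sec:dec}

Two series of words will be used repeatedly:
\begin{itemize}
\item $J$ counts pairs $(v,w)$ such that $|v|_X=|w|_X$ and $|w|_Y$ is even;
\item $K$ counts triples $(v,w,z)$ such that $|v|_X=|w|_X$, $|w|_Y=|z|_Y$
and $|z|_X$ is odd.
\end{itemize}
We denote by $\Ev f$ the part of a series $f$ that is even in $b$.
Applied to $J$ or $K$, it selects the terms with $|v|_Y$ even.

\begin{lemma}\label{lem:JK}
With $\delta=(1-b)^2-x$, we have
\[
J=\frac12\Big(\frac1\delta+\frac1s\Big),\qquad K=\frac{as}{s^2-q}\,J.
\]
\end{lemma}

\begin{proof}
The words with $g$ letters $X$ have generating function
$a^g(1-b)^{-g-1}$. Hence
\[
J=\frac12\sum_{g\ge0}\frac{x^g}{(1-b)^{g+1}}
\Big(\frac1{(1-b)^{g+1}}+\frac1{(1+b)^{g+1}}\Big)
=\frac12\Big(\frac1\delta+\frac1s\Big).
\]
Without the parity condition, the triples are counted by
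\[
\sum_{g,r\ge0}\binom{g+r}{g}\frac{x^gy^r}{(1-b)^{g+1}(1-a)^{r+1}}
=\frac1{(1-a)(1-b)-x(1-a)-y(1-b)}.
\]
The last denominator factors as $(1-a-b)(s+ab)$, so this series equals
\[
\frac{(1+a-b)(s-ab)}{\delta\,(s^2-q)}.
\]
The part of the numerator that is odd in $a$ is
$a(s-b+y)=a(\delta+s)/2=as\delta J$.
\end{proof}

\subsection{Centered polyominoes}
Call a row \emph{full} if it joins the two sides of the board. Mark a
full row and cut the contour at its two ends. This gives two arbitrary
words with the same number of $X$'s, each with an even number of $Y$'s.
So marked contours are counted by $\Ev J$. By duplicating the marked row,
we see that those with another full row just above the marked one are
counted by $y\Ev J$. Since the full rows of a polyomino are consecutive,
\begin{equation}\label{eq:C}
C=(1-y)\Ev J.
\end{equation}

\subsection{Regular loops}
In a regular loop, let $U=(g,h)$ be the end of the south step across the
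strip $h+1$. This strip meets $\SE$, so $g<m$, and regularity says that
$c\le g$. Let $V=(g,h+r)$ be the start of the east step across the strip
$g+1$. This step comes after $N$, and $r\ge1$ because
$\sq{g+1}{h+1}\in\SE$. The three points $W$, $V$, $U$ cut the loop into
three arcs.
\begin{itemize}
\item From $W$ to $V$ the loop goes east, rising and then falling. Its
word begins with $X$ and has $g$ letters $X$. Its number of $Y$'s is $r$
plus an even number. Write it as $XwYw'$, where the displayed $Y$ is the
$r$th one.
\item From $V$ to $U$ the loop goes south, first eastwards and then back.
Its word has the form $XzY$, with $r$ letters $Y$ and an even number of
$X$'s.
\item From $U$ to $W$ the loop goes west, falling and then rising. Its
word has $g$ letters $X$ and an even number of $Y$'s. Write it as
$vXv'$, with $|v|_X=|w|_X$.
\end{itemize}
Then $(v,w,z)$ is counted by $K$, the pair $(v',w')$ is counted by $J$,
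and $|v|_Y+|v'|_Y$ is even. Conversely, any five such words describe a
loop in which the strip $h+1$ meets $\NW$ and $\SE$, the point $N$ lies
on the first arc, and $W$, $V$, $U$ are the junction points. This loop is
regular. The five displayed letters weigh $a^3b^2$, so
\begin{equation}\label{eq:R}
R=a^3b^2\Ev(KJ).
\end{equation}

\subsection{Cutting along an obstruction}
Positions in an obstruction are taken modulo $6$, and we write
$\ell_k\to\ell_{k+1}$ for the $k$th condition in~\eqref{eq:obs}. In
positions $1,2,3$ we call a strip \emph{earlier} than another if its
number is smaller, and in positions $4,5,6$ if its number is larger. The
shape of Ferrers diagrams gives the following.

\begin{property}\label{pr:mon}
The relation $\ell_k\to\ell_{k+1}$ persists when $\ell_k$ is made earlier
or $\ell_{k+1}$ is made later.
\end{property}

An obstruction is \emph{tight} if each $\ell_{k+1}$ is the earliest strip
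such that $\ell_k\to\ell_{k+1}$. It is \emph{first} if it is tight and no
obstruction is strictly earlier in all six positions.

\begin{lemma}\label{lem:first}
A loop that has an obstruction has exactly one first obstruction.
\end{lemma}

\begin{proof}
Take in each position the earliest strip that occurs there in some
obstruction. By Property~\ref{pr:mon} this gives an obstruction $\ell$.
It is tight, since otherwise one entry could be made earlier, and so it
is first. A tight obstruction is determined by any one of its entries.
Hence any other tight obstruction is strictly later than $\ell$ in all
six positions.
\end{proof}

A \emph{half} is a triple of words $(\alpha,\beta,\gamma)$ such that
\[
|\alpha|_X\text{ is even},\qquad |\alpha|_Y=|\beta|_Y,\qquad
|\beta|_X=|\gamma|_X,\qquad |\gamma|_Y\text{ is even}.
\]
It is \emph{blocked} if each of its three words begins with $X$ and ends
with $Y$. The blocked halves are the triples $(XzY,XwY,XvY)$ in which
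$(v,w,z)$ is counted by $K$ and $|v|_Y$ is odd. Their generating function
is therefore
\begin{equation}\label{eq:G}
G=a^3b^2\Ev(bK).
\end{equation}

We \emph{glue} a half $(\alpha,\beta,\gamma)$ to a blocked half
$(\alpha',\beta',\gamma')$ by drawing the word
$\alpha\beta'\gamma\alpha'\beta\gamma'$ as follows (Figure~\ref{fig}):
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\alpha$ & goes north, out to the west and back; &
$\alpha'$ & goes south, out to the east and back;\\
$\beta'$ & goes north-east; &
$\beta$ & goes south-west;\\
$\gamma$ & goes east, up and back; &
$\gamma'$ & goes west, down and back.
\end{tabular}
\end{center}
The conditions on the numbers of letters ensure that the path closes up
into a loop. They also ensure that the six arcs, in the order drawn,
start at points of the form
\begin{equation}\label{eq:pts}
\begin{aligned}
p_1&=(\ell_1-1,\ell_6),\quad&p_2&=(\ell_1-1,\ell_2-1),\quad&p_3&=(\ell_5,\ell_4),\\
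p_4&=(\ell_3-1,\ell_4),&p_5&=(\ell_3-1,\ell_2-1),&p_6&=(\ell_5,\ell_6).
\end{aligned}
\end{equation}
We mark the sequence $\ell$ defined in this way.

\begin{figure}
\centering
\begin{tikzpicture}[scale=.9,font=\small]
\fill[black!12] (0,2)--(1,2)--(1,3)--(2,3)--(2,4)--(3,4)--(3,5)--(4,5)--(4,6)--(0,6)--cycle;
\fill[black!12] (2,0)--(2,1)--(4,1)--(4,2)--(5,2)--(5,4)--(6,4)--(6,0)--cycle;
\fill[black!12] (0,0) rectangle (1,1);
\fill[black!12] (5,5) rectangle (6,6);
\draw[black!25,very thin] (0,0) grid (6,6);
\draw[very thick] (1,1)--(0,1)--(0,2)--(1,2)--(1,3);
\draw[very thick] (3,5)--(4,5)--(4,6)--(5,6)--(5,5);
\draw[very thick] (5,3)--(5,2)--(4,2)--(4,1)--(3,1);
\draw[very thick,densely dashed] (1,3)--(2,3)--(2,4)--(3,4)--(3,5);
\draw[very thick,densely dashed] (5,5)--(6,5)--(6,4)--(5,4)--(5,3);
\draw[very thick,densely dashed] (3,1)--(2,1)--(2,0)--(1,0)--(1,1);
\foreach \i/\j in {1/1,1/3,3/5,5/5,5/3,3/1} \fill (\i,\j) circle (2.6pt);
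\foreach \i/\j in {0/2,4/6} \filldraw[fill=white] (\i,\j) circle (2.6pt);
\node[above right] at (1,1) {$p_1$};
\node[above left] at (1,3) {$p_2$};
\node[above left] at (3,5) {$p_3$};
\node[below left] at (5,5) {$p_4$};
\node[right] at (5,3) {$p_5$};
\node[above] at (3,1) {$p_6$};
\node[above right] at (0,2) {$W$};
\node[above] at (4,6.05) {$N$};
\node at (.5,1.5) {$\alpha$};
\node at (2.4,3.6) {$\beta'$};
\node at (4.5,5.5) {$\gamma$};
\node at (5.5,4.5) {$\alpha'$};
\node at (4.4,1.6) {$\beta$};
\node at (1.5,.5) {$\gamma'$};
\node at (.5,5.5) {$\NW$};
\node at (5.5,5.5) {$\NE$};
\node at (5.5,.5) {$\SE$};
\node at (.5,.5) {$\SW$};
\foreach \i/\lab in {.5/L_1,1.5/\ell_1,2.5/\ell_5,3.5/L_5,4.5/L_3,5.5/\ell_3}
  \node at (\i,-.4) {$\lab$};
\foreach \j/\lab in {.5/\ell_6,1.5/L_6,2.5/L_2,3.5/\ell_2,4.5/\ell_4,5.5/L_4}
  \node at (-.45,\j) {$\lab$};
\end{tikzpicture}
\caption{A regular loop with its four diagrams, cut along its first
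obstruction $\ell=(2,4,6,5,3,1)$. The blocked half is dashed. Here each
set $L_k$ of Section~\ref{sec:free} consists of one strip.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:glue}
Gluing produces a loop with a marked tight obstruction. Every regular
loop with a marked tight obstruction arises from exactly one pair
consisting of a half and a blocked half.
\end{lemma}

\begin{proof}
The first and last steps of $\beta'$ cross $\ell_1$ and $\ell_4$, those
of $\alpha'$ cross $\ell_3$ and $\ell_2$, and those of $\gamma'$ cross
$\ell_5$ and $\ell_6$. The step across $\ell_k$ shows where the diagram
in the $k$th condition stops within that strip. By \eqref{eq:pts}, it
shows that $\ell_{k+1}$ is the earliest strip with
$\ell_k\to\ell_{k+1}$.

Now consider any obstruction of a regular loop. Conditions 1 and 4, and
then conditions 2 and 5 together with regularity, give
\begin{equation}\label{eq:range}
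\ell_1,\ell_5\le c<\ell_3,\qquad \ell_6\le h<\ell_2,\ell_4.
\end{equation}
In particular the strips $\ell_3$ and $\ell_6$ miss $\NW$. If $\ell$ is
tight, it follows that the loop crosses $\ell_6,\ell_4,\ell_2$ by
vertical steps ending at $p_1,p_3,p_5$, and crosses
$\ell_1,\ell_3,\ell_5$ by horizontal steps starting at $p_2,p_4,p_6$.

It remains to check the order of these steps. The step at $p_1$ is a
north step below $W$. The steps at $p_2$ and $p_3$ border $\NW$. They
come in this order because $\ell_1\le\ell_5$: the strip $\ell_6$ contains
$\ell_1-1$ squares of $\SW$ and the square $\sq{\ell_5}{\ell_6}$ of
$\SE$. The step at $p_4$ is an east step after $N$. The steps at $p_5$
and $p_6$ border $\SE$, and come in this order by~\eqref{eq:range}. So
cutting at $p_1,\dots,p_6$ gives six arcs of the required shapes, and the
three primed words begin with $X$ and end with $Y$.
\end{proof}

\subsection{Free halves}\label{sec:free}
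By Lemmas~\ref{lem:first} and~\ref{lem:glue}, $R^*$ counts the pairs that
glue to a regular loop whose marked obstruction is first. The next lemma
shows that this condition does not involve the blocked half.

\begin{lemma}\label{lem:free}
Whether the glued loop is regular with first obstruction $\ell$ depends
only on the half $(\alpha,\beta,\gamma)$. The halves for which this
holds, which we call \emph{free}, have generating function
$F=d/(q\sqrt\Delta)$. Consequently
\begin{equation}\label{eq:FG}
R^*=FG.
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta'$ begins with $X$ and ends with $Y$, the point $W$ lies on
$\alpha$ and the point $N$ lies on $\gamma$, at places determined by
these two words. The strips crossed by $\alpha$, $\beta$ and $\gamma$
fall into six possibly empty sets, vertical for odd index and horizontal
for even index. Listed from earliest to latest, they are
\[
\begin{aligned}
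L_1&=\{1,\dots,\ell_1-1\},\quad&L_2&=\{h+1,\dots,\ell_2-1\},\quad&
L_3&=\{c+1,\dots,\ell_3-1\},\\
L_4&=\{n,\dots,\ell_4+1\},&L_5&=\{c,\dots,\ell_5+1\},&
L_6&=\{h,\dots,\ell_6+1\}.
\end{aligned}
\]
The half crosses each of these strips twice, so a vertical strip weighs
$x$ and a horizontal one weighs~$y$.

\smallskip\noindent\emph{Regularity.}
We have $\sq c{h+1}\notin\SE$ if and only if the border of $\SE$,
followed clockwise, crosses the horizontal strip $h+1$ before the
vertical strip $c$. As $\beta$ lies between the steps across $\ell_2$ and
$\ell_5$, this means that $\beta$ crosses all of $L_2$ before any strip
of $L_5$. Assume this from now on. Write $\beta=\beta_1\beta_0\beta_2$,
where $\beta_1$ is the shortest prefix crossing all of $L_2$ and
$\beta_2$ is the shortest suffix crossing all of $L_5$. The middle part
$\beta_0$ crosses only strips of $L_3$ and $L_6$, namely some of the
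earliest ones.

\smallskip\noindent\emph{Parents.}
Cut $\alpha$ at $W$ and $\gamma$ at $N$. With a bar denoting reversal,
define six arcs $\omega_k$ by
\begin{equation}\label{eq:omega}
\alpha=\overline{\omega_6}\,\omega_1,\qquad
\beta_1=\overline{\omega_2},\qquad \beta_2=\omega_5,\qquad
\gamma=\overline{\omega_4}\,\omega_3.
\end{equation}
The arc $\omega_k$ crosses the strips of $L_k$ and those of $L_{k+1}$ not
crossed by $\beta_0$, each set from earliest to latest. Comparing
with~\eqref{eq:obs}, we see that for $i\in L_k$ and $j\in L_{k+1}$,
\[
i\to j\quad\text{if and only if}\quad \omega_k\text{ crosses $j$ after $i$.}
\]
Let the \emph{parent} of $j\in L_{k+1}$ be the latest $i\in L_k$ with
$i\to j$, and call $j$ a \emph{root} if there is no such $i$. By the
choice of $W$, $N$, $\beta_1$ and $\beta_2$, the arc $\omega_k$ is empty
or begins with a strip of $L_k$ when $k=1,2,4,5$. So the roots form three
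sequences:
\begin{itemize}
\item the strips of $L_1$ crossed by $\omega_6$ before any vertical step;
\item the strips of $L_4$ crossed by $\omega_3$ before any horizontal step;
\item the strips of $L_3$ and $L_6$ crossed by $\beta_0$.
\end{itemize}

By \eqref{eq:range}, the marked obstruction fails to be first exactly
when there is an obstruction $\ell'$ with $\ell'_k\in L_k$ for all $k$.
If $\ell'$ exists, then every strip of $L_{k+1}$ equal to or later than
$\ell'_{k+1}$ has a parent equal to or later than $\ell'_k$. The parent
map can then be iterated forever, so it has a cycle. Conversely, if it
has a cycle, the earliest strips of this cycle in the six sets form such
an obstruction, by Property~\ref{pr:mon}. Thus $\ell$ is first if and
only if the parent map defines a forest. This proves the first assertion.

\smallskip\noindent\emph{Forests.}
Order the children of each strip from earliest to latest. A free half
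then gives three sequences of plane trees, with roots labelled $1$ in the
first, $4$ in the second, and $3$ or $6$ in the third.

Conversely, take any three such sequences. Give the label $k+1$ to the
children of each vertex labelled $k$, and let $L_k$ be the set of
vertices labelled $k$. The order on $L_k$ is forced. The roots come
first, in the order of their sequence (reversed for $L_3$). The other
vertices follow in the order of their parents, with siblings in their
given order. By induction on depth, this rule defines a unique order.
The word $\omega_k$ is forced as well. It lists the elements of $L_k$,
each followed by its children, after the roots of $L_{k+1}$ if $k=3$ or
$k=6$. The third sequence of roots gives $\beta_0$. Writing $X$ for odd
labels and $Y$ for even labels, we obtain a half from \eqref{eq:omega}.
Since $\omega_k$ is empty or begins in $L_k$ for $k=1,2,4,5$, its points
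$W$, $N$ and its factor $\beta_0$ are the ones just used. So the two
constructions are inverse to each other.

Along a branch the weights $x$ and $y$ alternate. The series $A$ and $B$
of plane trees with a vertical and a horizontal root therefore satisfy
$A=x/(1-B)$ and $B=y/(1-A)$. This gives $A=x+AB$ and $B=y+AB$, whence
$AB=d$. It follows that $(1-A)(1-B)=q/d$ and $1-A-B=s-2d=\sqrt\Delta$,
and so
\[
F=\frac1{1-A}\cdot\frac1{1-B}\cdot\frac1{1-A-B}=\frac d{q\sqrt\Delta}.
\qedhere
\]
\end{proof}

\section{Resolution}\label{sec:res}

We have $\delta=s+2y-2b$ and $(s+2y)^2-4y=\Delta$, so that
$1/\delta=(s+2y+2b)/\Delta$. Hence
\[
\Ev\frac1\delta=\frac{s+2y}\Delta,\qquad
\Ev\frac b\delta=\frac{2y}\Delta,\qquad
\Ev\frac1{\delta^2}=\frac{\Delta+8y}{\Delta^2}.
\]
With $J=\frac12(1/\delta+1/s)$ and $\Delta=s^2-4q$, this yields
\[
\Ev J=\frac{s^2+ys-2q}{s\Delta},\qquad
\Ev(bJ)=\frac y\Delta,\qquad
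\Ev(J^2)=\frac{s^2-q}{s^2\Delta}+\frac y{s\Delta}+\frac{2y}{\Delta^2}.
\]
By Lemma~\ref{lem:JK}, $a^3b^2K=qxsJ/(s^2-q)$. We substitute into
\eqref{eq:C}, \eqref{eq:R} and \eqref{eq:G}, using $(1-y)(s+y)=s+q$ and
$1-y=s+x$ for the first of them:
\begin{align*}
C&=\frac{s-q}\Delta-\frac{2qx}{s\Delta},\\
R&=\frac{qx}{s\Delta}+\frac{q^2}{\Delta(s^2-q)}+\frac{2q^2s}{\Delta^2(s^2-q)},\\
G&=\frac{q^2s}{\Delta(s^2-q)}.
\end{align*}
The last term of $R$ is $2G/\Delta$. So \eqref{eq:P} and \eqref{eq:FG}
give
\[
\frac{P(x,y)}q=\frac{s-q}\Delta+\frac{2q^2}{\Delta(s^2-q)}
+2G\Big(\frac2\Delta-\frac d{q\sqrt\Delta}\Big).
\]
Since $2q-d\sqrt\Delta=2q-sd+2d^2=sd$, the last bracket equals
$sd/(q\Delta)$. Therefore
\[
P(x,y)=\frac{2q^2s^2d}{\Delta^2(s^2-q)}
+\frac{q(s-q)(s^2-q)+2q^3}{\Delta(s^2-q)},
\]
and the second numerator is $qs^2(s-q)-q^2(s-3q)$. This is the first
formula of Theorem~\ref{thm}. The second follows on setting $x=y=t$, for
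then $s=1-2t$, $\Delta=1-4t$ and $s^2-q=(1-3t)(1-t)$.\qed

\medskip
The series $C$, $R$ and $G$ are rational, and the square root enters only
through the plane trees of Lemma~\ref{lem:free}. This explains why
\Z-convex polyominoes are counted in the same quadratic extension as
convex ones.

\end{document}
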